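\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{findim}
\DeclareMathOperator{\fpd}{fpd}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathscr D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\oL}{\otimes^{\mathbb L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}

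\begin{document}

\title{Auslander's condition and finitistic dimensions in recollements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen and Zhang bounded the finitistic dimension of the middle term of a recollement by those of the outer terms, provided that the recollement restricts to compact objects. We determine exactly the right-hand terms for which this hypothesis can be deleted. For a ring $T$, finiteness of the finitistic dimension passes from the left-hand term to the middle term of every recollement of derived module categories with right-hand term $T$ if and only if $T$ satisfies Auslander's condition on the vanishing of Tor. The same holds for bounded dg rings with weakly approximable derived category. If the left-hand term may be unbounded, the exact condition is finiteness of the weak dimension. The positive direction rests on an inequality for Verdier quotients of general triangulated categories, which requires no adjoint functors.
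\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finitistic dimension of a ring is the supremum of the projective dimensions of the modules that have a finite resolution by finitely generated projective modules. Since the work of Happel \cite{Ha}, a standard way to bound it has been to cut the derived category into two smaller ones by a recollement
\begin{equation}\label{rec}
\xymatrixcolsep{4pc}\xymatrix{\cR \ar[r]|{i_*} &\cS \ar@<-2ex>[l]|{i^*} \ar@<2ex>[l]|{i^!} \ar[r]|{j^*} &\cT. \ar@<-2ex>[l]|{j_!} \ar@<2ex>[l]|{j_{*}}}
\end{equation}
We call \eqref{rec} a recollement of $\cS$ by $\cR$ and $\cT$. A finite-dimensional algebra of infinite finitistic dimension has recently been announced \cite{OA}. We do not use this result, but it adds interest to the question of which pieces can always be cut off safely.

The following notion carries the problem over to triangulated categories.

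\begin{defn}[\cite{BCRPZ}]
Let $G$ be an object of a triangulated category $\cS$. For $n\in\ZZ$, put
\[
\cS_G^{\ge n}=\{Y\in\cS\mid \Hom_\cS(G,Y[i])=0\text{ for } i<n\},
\]
and let $\cP_n(G)=\gen{G}^{[-n,+\infty)}$ be the closure of $\{G[i]\mid i\le n\}$ under extensions and direct summands. The \emph{finitistic dimension} of $\cS$ at $G$ is
\[
\fd(\cS,G)=\inf\{n\in\NN\mid \cS_G^{\ge0}\subseteq \cP_n(G)\}.
\]
For a dg ring $B$ with perfect derived category $\D^c(B)$, we write $\fd(B)=\fd(\D^c(B),B)$. For a ring this is the usual finitistic dimension \cite[Lemma 4.1]{BCRPZ}.
\end{defn}

Chen, Chen and Zhang \cite[Theorem 1.2]{CCZ} bounded the finitistic dimension of the middle term of a left recollement by the sum of those of the outer terms and explicit error terms. They deduced such a bound for a recollement \eqref{rec} of weakly approximable categories, under the hypotheses that $\cS$ has a bounded compact generator and that \emph{$i_*$ preserves compact objects} \cite[Theorem 1.7(1)(i)]{CCZ}. The latter hypothesis provides a left recollement of the subcategories of compact objects. It also appears in the earlier theorem of Chen and Xi for rings \cite[Theorem 1.1(2)]{CX}, and in Yang's version for compact silting generators \cite[Theorem B]{Ya}.

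In this paper we classify the right-hand terms for which the compactness hypothesis is superfluous. The answer is a classical condition. We call a dg ring or a dg module \emph{bounded} if its cohomology is bounded, and we write $\inf X=\inf\{i\mid H^i(X)\ne0\}$.

\begin{defn}\label{AC}
(1) A ring $T$ satisfies \emph{Auslander's condition} if for every right $T$-module $N$ there is $b\in\NN$ such that, for all left $T$-modules $Z$,
\[
\Tor^T_i(N,Z)=0\text{ for } i\gg0\quad\Longrightarrow\quad \Tor^T_i(N,Z)=0\text{ for } i>b.
\]

(2) Let $B$ be a bounded dg ring and $N$ a bounded right dg $B$-module. The \emph{Auslander bound} $b(N)\in\NN\cup\{\infty\}$ is the least $b$ such that, for all bounded left dg $B$-modules $Z$ with $\inf Z\ge0$,
\[
\inf(N\oL_BZ)>-\infty\quad\Longrightarrow\quad\inf(N\oL_BZ)\ge -b.
\]
We say that $B$ satisfies \emph{Auslander's condition} if $b(N)<\infty$ for all such $N$.
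\end{defn}

The two definitions agree for rings (Lemma \ref{rings}). No finite generation is imposed on the modules. When restricted to finitely generated modules over an Artin algebra, (1) is dual to Auslander's condition on the vanishing of Ext; see \cite{CH,JS,Sm}. The behaviour of Auslander bounds themselves under idempotent reduction is studied in \cite{WW}.

Our main result takes the following form for rings.

\begin{thm}\label{main-ring}
For every ring $T$, the following statements are equivalent.

{\rm (a)} $T$ satisfies Auslander's condition.

{\rm (b)} For all rings $R$, $S$ and every recollement of $\D(S)$ by $\D(R)$ and $\D(T)$, if $\fd(R)<\infty$, then $\fd(S)<\infty$.
\end{thm}

Thus the reduction theorem holds with no hypothesis on the recollement when $T$ is, for example, the group algebra of a finite group, a monomial algebra, a representation-finite algebra or a complete intersection (Proposition \ref{examples}). Conversely, it fails for \emph{every} ring that violates Auslander's condition, including a self-injective algebra of dimension four (Example \ref{quantum}).

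For the general form, call a recollement of $\D(S)$ by $\D(R)$ and $\D(B)$, with $R,S,B$ dg rings, \emph{standard} if the composite of $j_!$ with the forgetful functor $\D(S)\to\D(\ZZ)$ is isomorphic to $N\oL_B-$ for some right dg $B$-module $N$. This is the case whenever $j_!$ is given by a dg bimodule.

\begin{thm}\label{main-dg}
Let $B$ be a bounded dg ring such that $\D(B)$ is weakly approximable. Consider standard recollements of $\D(S)$ by $\D(R)$ and $\D(B)$ with $S$ bounded.

{\rm (1)} The implication $\fd(R)<\infty\Rightarrow\fd(S)<\infty$ holds for all of these recollements with $R$ bounded if and only if $B$ satisfies Auslander's condition.

{\rm (2)} It holds for all of these recollements if and only if $N\oL_BZ$ is bounded for all bounded dg $B$-modules $N$ and $Z$.

Both statements remain true if one admits only recollements in which $\D(R)$ and $\D(S)$ are weakly approximable.
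\end{thm}

For a ring $B$, the condition in (2) means that the weak global dimension is finite, as one sees by taking direct sums. Part (2) describes what happens when the compactness hypothesis is simply deleted from \cite[Theorem 1.7(1)(i)]{CCZ}. Part (1) describes what happens when one of its consequences, the boundedness of the left-hand term, is kept. The cited theorem is phrased in terms of an invariant $\fpd$. For a weakly approximable category with a bounded compact generator, $\fpd$ is finite exactly when the finitistic dimension of the compact objects is finite \cite[Proposition 1.6]{CCZ}.

The positive direction of Theorem \ref{main-dg} comes with an explicit inequality (Theorem \ref{bound}). That inequality needs no enhancement, and only the right-hand term has to be weakly approximable. It is derived from our last main result, which extends the finiteness assertion of \cite[Theorem 1.2(1)]{CCZ} from left recollements to Verdier quotients. The width $w_G$ and the indices $o^-$, $\delta$, $m$ are defined in Sections \ref{notation} and \ref{verdier}.

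\begin{thm}\label{main-verdier}
Let $\cT$ be a thick subcategory of a triangulated category $\cS$, with quotient functor $Q\colon\cS\to\cS/\cT$. Let $G\in\cS$ with $o^-(G)<\infty$, and let $H\in\cT\cap\gen G$.

{\rm (1)} We have
\begin{align*}
\fd(\cS,G)\le{}& \fd(\cS/\cT,QG)+\fd(\cT,H)\\
&+w_G(H)+o^-(G)+\delta(\cT,G)+m(\cT,G)+1.
\end{align*}

{\rm (2)} Suppose that $\fd(\cS/\cT,QG)<\infty$. Then $\fd(\cS,G)<\infty$ in each of the following cases:

\quad{\rm (i)} $\fd(\cT,H)<\infty$ and the inclusion $\cT\to\cS$ has a right adjoint;

\quad{\rm (ii)} $H$ is a strong generator of $\cT$, that is, $\cT=\gen H_{\ell+1}$ for some $\ell\in\NN$.
\end{thm}

Case (i) is the situation of \cite[Theorem 1.2(1)]{CCZ}, where a better constant is obtained. Case (ii) needs no adjoint functor.

We point out two limits of our results. We treat only the little finitistic dimension. Also, the rings constructed in the proof of Theorem \ref{main-ring} are not Artin algebras, even if $T$ is one. We do not decide whether the converse direction holds within the class of Artin algebras.

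\emph{Structure of the paper:} Section \ref{prelim} collects notation and known facts. Section \ref{verdier} proves Theorem \ref{main-verdier}. Section \ref{suff} proves the positive directions of Theorems \ref{main-ring} and \ref{main-dg}, and Section \ref{nec} proves their converses. Section \ref{appl} gives examples and an application to idempotents.

\section{Preliminaries}\label{prelim}

\subsection{Notation}\label{notation}
Subcategories are full and closed under isomorphisms, and modules are left modules unless stated otherwise. We write $\mathcal X*\mathcal Y$ for the class of objects $Z$ that fit into a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. The fibre of a morphism is its cone shifted by $[-1]$.

We follow the notation of \cite[Section 2.1]{CCZ}. The category $\gen G^{[c,d]}$ is the closure of $\{G[-i]\mid c\le i\le d\}$ under extensions and summands. It consists of the summands of iterated extensions of these objects. Closing under coproducts as well gives $\Gen G^{[c,d]}$. The thick subcategory generated by $G$ is $\gen G$, and $\gen G_{\ell+1}$ consists of the summands of objects built with $\ell$ extensions from finite sums of shifts of $G$. For $H\in\gen G$, put
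\begin{gather*}
w_G(H)=\min\{d-c\mid H\in\gen G^{[c,d]}\},\\
o^{\pm}(G)=\inf\{n\in\NN\mid\Hom(G,G[\pm i])=0\text{ for }i>n\}.
\end{gather*}

The following inclusions are immediate from the definitions:
\begin{gather}
\cP_n(G)\subseteq\cS_G^{\ge -n-o^-(G)},\label{F1}\\
\cP_n(H)\subseteq\cP_{n-c}(G)\quad\text{and}\quad\cS_G^{\ge0}\subseteq\cS_H^{\ge-d}\qquad\text{if }H\in\gen G^{[c,d]}.\label{F2}
\end{gather}
By \eqref{F2}, $\fd(\cS,G)\le\fd(\cS,H)+w_G(H)$ for $H\in\gen G$. So the finiteness of the finitistic dimension does not depend on the choice of a classical generator.

\subsection{Weakly approximable categories and recollements}
Let $\cT$ be a triangulated category with coproducts and a compact generator $H$. We use the $t$-structure with $\cT^{\le q}=\Gen H^{(-\infty,q]}$ and $\cT^{\ge q}=\cT_H^{\ge q}$. We write $\cT^b$ for the bounded objects and $\cT^c=\gen H$ for the compact objects.

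The category $\cT$ is \emph{weakly approximable} \cite{N18} if $o^+(H)<\infty$ and there is $a\in\NN$ such that
\[
\cT^{\le0}\subseteq\Gen H^{[-a,a]}*\cT^{\le-1}.
\]
The least such $a$ is denoted by $a(H)$. For a ring $T$, the category $\D(T)$ is weakly approximable with $a(T)=0$.

\begin{lem}\label{known}
Let $\cT$ be a triangulated category with coproducts, and let $H$ be a compact object.

{\rm (1) \cite[Lemma 1.8]{N21}} Every morphism from a compact object to an object of $\Gen H^{[c,d]}$ factors through an object of $\gen H^{[c,d]}$.

Now let $\cT$ be weakly approximable with compact generator $H$, and put $a=a(H)$.

{\rm (2) \cite[Lemma 2.15]{CCZ}} For integers $p<q$, we have $\cT^{\le q}\subseteq\Gen H^{[p+1-a,\,q+a]}*\cT^{\le p}$.

{\rm (3) \cite[Lemma 2.16]{CCZ}} An object $Z$ lies in $\cT^b$ if and only if $\Hom(H,Z[i])=0$ for $|i|\gg0$.
\end{lem}

Part (2) is due to Neeman \cite{N18}, and part (3) to Burke, Neeman and Pauwels \cite{BNP}.

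\begin{lem}\label{known-rec}
Let \eqref{rec} be a recollement of triangulated categories, each of which has coproducts and a compact generator. Let $G$ be a compact generator of $\cS$.

{\rm (1) \cite[Theorem 2.1]{N92}, \cite[Lemma 2.9]{CCZ}} The category $j_!(\cT^c)$ is a thick subcategory of $\cS^c$, and $i^*$ induces a fully faithful functor $\cS^c/j_!(\cT^c)\to\cR^c$. The object $i^*G$ is a compact generator of $\cR$.

{\rm (2) \cite[Theorem 1.1]{La}} If $\cR$ and $\cT$ are weakly approximable and $o^+(G)<\infty$, then $\cS$ is weakly approximable.
\end{lem}

Part (2) is used only for the last sentence of Theorem \ref{main-dg}.

\subsection{Ordinary rings}

\begin{lem}\label{rings}
Let $T$ be a ring.

{\rm (1)} The two parts of Definition \ref{AC} are equivalent for $T$. For a module $N$, the least $b$ in Definition \ref{AC}(1) is $b(N)$.

{\rm (2)} If $R,S$ are rings and there is a recollement of $\D(S)$ by $\D(R)$ and $\D(T)$, then there is a standard one.
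\end{lem}

\begin{proof}
(1) Let $N$ and $Z$ be bounded complexes with $\inf Z\ge0$. Brutal truncation of projective resolutions gives triangles
\[
P\to N\to N'[s]\to P[1],\qquad P'\to Z\to Z'\to P'[1].
\]
Here $N'$ and $Z'$ are modules, and $P$ and $P'$ are bounded complexes of projectives in degrees $>-s$ and $>0$, respectively. If $N$ is a module, we take $s=0$ and $P=0$. For $i<-s$ we obtain
\[
H^i(N\oL_TZ)\cong\Tor^T_{-i-s}(N',Z').
\]
Since $N'$ and $s$ depend only on $N$, the assertions follow.

(2) Represent $j_!(T)$ by a bounded complex $P$ of finitely generated projective $S$-modules. Let $\Gamma$ be the truncation $\tau^{\le0}$ of the dg endomorphism ring of $P$, acting on the right. Since $j_!$ is fully faithful, $\Gamma$ is quasi-isomorphic to the whole dg endomorphism ring, and there is a quasi-isomorphism $\Gamma\to T$. By \cite{Ke}, the functor
\[
\D(T)\simeq\D(\Gamma)\xrightarrow{\ P\oL_\Gamma-\ }\D(S)
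\]
is fully faithful, and its image is the localizing subcategory generated by $P$. This is the image of $j_!$, so we may replace $j_!$ by this functor. On underlying complexes it is $(P\oL_\Gamma T)\oL_T-$.
\end{proof}

\section{Finitistic dimensions in Verdier quotients}\label{verdier}

In this section $\cT$, $\cS$, $Q$, $G$ and $H$ are as in Theorem \ref{main-verdier}. We abbreviate $\cP_n=\cP_n(G)$, $\cS^{\ge n}=\cS_G^{\ge n}$ and $o=o^-(G)$.

\begin{defn}
Put
\[
\delta(\cT,G)=\inf\{n\in\NN\mid Q(\cS^{\ge0})\subseteq(\cS/\cT)_{QG}^{\ge-n}\}.
\]
Let $m(\cT,G)$ be the infimum of all $m\in\NN$ for which at least one of the following holds.

$(\mathrm L_m)$ Every morphism $G\to Z$ with $Z\in\cT$ factors through an object of $\cT\cap\cP_{m+1}$.

$(\mathrm R_m)$ Every morphism $Z\to G$ with $Z\in\cT$ factors through an object of $\cT\cap\cP_{m-1}$.
\end{defn}

The next lemma replaces the canonical triangle of a left recollement. It is in the spirit of the weight lifting property of Bondarko and Sosnilo \cite{BS}, but it assumes no weight structure. The passage from $Y$ to $Y\oplus Y[-1]$ is a device going back to Thomason \cite{Th}.

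\begin{lem}\label{lifting}
Let $Y\in\cS$ with $QY\in\cP_0(QG)$. Then $Y\oplus Y[-1]$ lies in $\cP_m*\cT$ if $(\mathrm L_m)$ holds, and in $\cT*\cP_m$ if $(\mathrm R_m)$ holds.
\end{lem}

\begin{proof}
Let $\cE$ be the closure of $\cT\cup\{G[i]\mid i\le0\}$ under extensions. Let $\cE'\subseteq\cS/\cT$ be the closure of $\{QG[i]\mid i\le0\}$ under extensions.

\textbf{Claim 1:} If $X\in\cS$ and $QX\in\cE'$, then $X\in\cE$.

If $QX\cong QX'$ with $X'\in\cE$, then $X$ and $X'$ are joined by a roof of two morphisms with cones in $\cT$, and hence $X\in\cE$. So it suffices to show that the essential image of $\cE$ is closed under extensions.

Let $X',X''\in\cE$. A morphism $QX''[-1]\to QX'$ is represented by a diagram $X''[-1]\xrightarrow{f}X_1\xleftarrow{s}X'$ in which the cone of $s$ lies in $\cT$. Then $X_1\in\cE$, and the cone of $f$ lies in $X_1*X''\subseteq\cE$. Its image under $Q$ is the corresponding extension of $QX''$ by $QX'$. This proves Claim 1.

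\textbf{Claim 2:} $Y\oplus Y[-1]\in\cE$.

There is an object $W$ with $X:=QY\oplus W\in\cE'$. The fibre of $0\oplus 1_W\colon X\to X$ is $QY\oplus QY[-1]$, and it lies in $X[-1]*X\subseteq\cE'$. Now apply Claim 1.

\textbf{Claim 3:} $(\mathrm L_m)$ implies $\cE\subseteq\cP_m*\cT$, and $(\mathrm R_m)$ implies $\cE\subseteq\cT*\cP_m$.

Assume $(\mathrm L_m)$ and let $i\le0$. An object $X$ of $\cT*G[i]$ is the fibre of a morphism $G[i]\to Z$ with $Z\in\cT$. Factor this morphism as $G[i]\to Z_0[i]\to Z$ with $Z_0\in\cT\cap\cP_{m+1}$. The fibre of the first factor lies in $Z_0[i-1]*G[i]\subseteq\cP_m$, and the fibre of the second lies in $\cT$. By the octahedral axiom, $X\in\cP_m*\cT$. Consequently
\[
(\cP_m*\cT)*G[i]\subseteq\cP_m*\cT,\qquad(\cP_m*\cT)*\cT\subseteq\cP_m*\cT.
\]
Induction on the number of extensions gives $\cE\subseteq\cP_m*\cT$.

Assume $(\mathrm R_m)$ and let $i\le0$. An object of $G[i]*\cT$ is the cone of a composite $Z\to Z_0[i]\to G[i]$ with $Z\in\cT$ and $Z_0\in\cT\cap\cP_{m-1}$. The cones of the two factors lie in $\cT$ and in $G[i]*Z_0[i+1]\subseteq\cP_m$. Thus $G[i]*\cT\subseteq\cT*\cP_m$, and we conclude in the same way.
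\end{proof}

\begin{lem}\label{flat}
Let $n\in\NN$. Suppose that every morphism from an object of $\cT$ to an object of $\cS^{\ge0}$ factors through an object of $\cT\cap\cP_n$. Then $m(\cT,G)$ and $\delta(\cT,G)$ are at most $n+o+1$.
\end{lem}

\begin{proof}
Since $G\in\cS^{\ge-o}$, condition $(\mathrm R_{n+o+1})$ holds.

Let $Y\in\cS^{\ge0}$ and $i>n+o+1$. Represent a morphism $QG[i]\to QY$ by $G[i]\xrightarrow{f}Y'\xleftarrow{s}Y$, where the fibre $Z$ of $s$ lies in $\cT$. The morphism $Z\to Y$ factors through some $P\to Y$ with $P\in\cT\cap\cP_n$. Let $s'\colon Y\to Y''$ be the morphism to the cone of $P\to Y$. It vanishes on $Z$, so $s'=us$ for some $u\colon Y'\to Y''$. The given morphism is therefore $Q(s')^{-1}Q(uf)$. By \eqref{F1}, $Y''\in Y*P[1]\subseteq\cS^{\ge-n-o-1}$. Hence $uf=0$.
\end{proof}

The following is a relative form of the ghost argument of \cite[Proposition 4.11]{BCRPZ}.

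\begin{lem}\label{ghost}
Put $h=o^-(H)$, which is finite because $H\in\gen G$. Every morphism $f\colon Z\to Y$ with $Z\in\gen H_{\ell+1}$ and $Y\in\cS_H^{\ge0}$ factors through an object of $\cP_{\ell(h+1)}(H)$.
\end{lem}

\begin{proof}
We may assume that $Z$ is built without taking summands, and we use induction on $\ell$. If $\ell=0$, then $Z$ is a finite sum of shifts of $H$, and $f$ vanishes on the summands $H[i]$ with $i>0$.

Let $\ell>0$. Choose a triangle $Z_1\to Z\to Z_2\to Z_1[1]$ with $Z_1\in\gen H_1$ and $Z_2\in\gen H_\ell$. The restriction of $f$ to $Z_1$ factors through some $P_1\to Y$ with $P_1\in\cP_0(H)$. Let $Y_1$ be the cone of $P_1\to Y$. Then $Y_1\in\cS_H^{\ge-h-1}$, and $Z\to Y\to Y_1$ factors through $Z_2$. By induction, $Z_2\to Y_1$ factors through some $P_2\to Y_1$ with $P_2\in\cP_{\ell(h+1)}(H)$. Let $Y_2$ be the cone of $P_2\to Y_1$. The composite $Z\to Y\to Y_2$ is zero. So $f$ factors through the fibre of $Y\to Y_2$, which lies in $P_1*P_2$.
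\end{proof}

\noindent\textbf{Proof of Theorem \ref{main-verdier}.}
(1) We may assume that $r=\fd(\cS/\cT,QG)$, $t=\fd(\cT,H)$, $\delta=\delta(\cT,G)$ and $m=m(\cT,G)$ are finite. Put $w=w_G(H)$. By \eqref{F2},
\begin{equation}\label{inT}
\cT\cap\cS^{\ge-k}\subseteq\cP_{k+t+w}\qquad\text{for all }k\in\ZZ.
\end{equation}

Let $Y\in\cS^{\ge0}$. Then $QY\in\cP_{r+\delta}(QG)$. Put $n=r+\delta+m$ and $Y'=Y\oplus Y[-1]\in\cS^{\ge0}$. By Lemma \ref{lifting}, applied to $Y[-r-\delta]$, there are $P\in\cP_n$ and $Z\in\cT$ with $Y'\in P*Z$ or $Y'\in Z*P$. Accordingly, $Z\in Y'*P[1]$ or $Z\in P[-1]*Y'$. In both cases $Z\in\cS^{\ge-n-o-1}$ by \eqref{F1}. So $Z\in\cP_{n+o+1+t+w}$ by \eqref{inT}. This category also contains $P$, hence $Y'$, and hence $Y$.

(2) By (1), it suffices to show that $\fd(\cT,H)<\infty$ and to verify the hypothesis of Lemma \ref{flat}. Let $H\in\gen G^{[c,d]}$ with $d-c=w$, and let $Y\in\cS^{\ge0}\subseteq\cS_H^{\ge-d}$.

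In case (i), every morphism from $\cT$ to $Y$ factors through the counit $Y_\cT\to Y$. By adjunction, $Y_\cT\in\cT_H^{\ge-d}$, and so $Y_\cT\in\cP_{t+d}(H)\subseteq\cT\cap\cP_{t+w}$.

In case (ii), Lemma \ref{ghost} shows that every morphism from $\cT$ to $Y$ factors through an object of $\cP_{\ell(h+1)+d}(H)\subseteq\cT\cap\cP_{\ell(h+1)+w}$. Applied to identity morphisms, the same lemma gives $\fd(\cT,H)\le\ell(h+1)$.
\hfill$\square$

\section{Auslander bounds in recollements}\label{suff}

We now estimate $m$ by means of weak approximability, and $\delta$ by means of an Auslander bound.

\begin{thm}\label{bound}
Let \eqref{rec} be a recollement of triangulated categories, each of which has coproducts and a compact generator. Let $G$ and $H$ be compact generators of $\cS$ and $\cT$. Suppose that $\cT$ is weakly approximable and that $o^+(G)$, $o^-(G)$ and $o^-(i^*G)$ are finite. Shift $H$ so that $j_!H\in\gen G^{[-w,0]}$, where $w=w_G(j_!H)$, and put $F=\Hom_\cS(G,j_!(-))$. Let $b\in\NN$ be such that, for all $Z\in\cT^b\cap\cT^{\ge0}$,
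\begin{equation}\label{ACF}
F(Z[i])=0\text{ for }i\ll0\quad\Longrightarrow\quad F(Z[i])=0\text{ for }i<-b.
\end{equation}
Then
\begin{align*}
\fd(\cS^c,G)\le{}&\fd(\cR^c,i^*G)+\fd(\cT^c,H)\\
&+2w+a(H)+o^+(G)+o^-(G)+b+2.
\end{align*}
\end{thm}

\begin{proof}
We apply Theorem \ref{main-verdier}(1) to the thick subcategory $\cT_0=j_!(\cT^c)$ of $\cS^c$ and the object $j_!H$. By Lemma \ref{known-rec}(1), we may regard $\cS^c/\cT_0$ as a full triangulated subcategory of $\cR^c$. The iterated extensions of shifts of $i^*G$ are the same in both categories. Hence $\fd(\cS^c/\cT_0,QG)\le\fd(\cR^c,i^*G)$. Put $a=a(H)$ and $u=o^+(G)$. It remains to prove two estimates.

\textbf{Claim 1:} $m(\cT_0,G)\le u+a+w$.

We have $F(H[i])=0$ for $i>u$. Since $F$ is homological and preserves coproducts, it vanishes on $\cT^{\le-u-1}$. Let $Z\in\cT^c$, and choose $q\ge0$ with $Z\in\cT^{\le q}$. Lemma \ref{known}(2) gives a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z'\in\Gen H^{[-u-a,\,q+a]}$ and $Z''\in\cT^{\le-u-1}$. So every morphism $G\to j_!Z$ factors through $j_!Z'\in\Gen{j_!H}^{[-u-a,\,q+a]}$. By Lemma \ref{known}(1), it factors through an object of
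\[
\cP_{u+a}(j_!H)\subseteq\cT_0\cap\cP_{u+a+w}(G).
\]
Thus $(\mathrm L_{u+a+w})$ holds.

\textbf{Claim 2:} $\delta(\cT_0,G)\le b+1$.

Let $Y\in\cS^c\cap\cS_G^{\ge0}$ and $Z=j^*Y$. The group $\Hom(H,Z[i])\cong\Hom(j_!H,Y[i])$ vanishes for $i<0$ and for $i\gg0$. Hence $Z\in\cT^b\cap\cT^{\ge0}$ by Lemma \ref{known}(3). The triangle $j_!Z\to Y\to i_*i^*Y\to j_!Z[1]$ gives
\[
\Hom_\cR(i^*G,i^*Y[i])\cong F(Z[i+1])\qquad\text{for }i<-1.
\]
The left-hand side vanishes for $i\ll0$, because $i^*Y\in\gen{i^*G}$ and $o^-(i^*G)<\infty$. By \eqref{ACF}, it vanishes for $i<-b-1$.
\end{proof}

\begin{lem}\label{ACfd}
Let $B$ be a bounded dg ring with $\D(B)$ weakly approximable, and put $N=\Hom_\ZZ(B,\QQ/\ZZ)$. Then $\fd(B)\le b(N)+a(B)$.
\end{lem}

\begin{proof}
Assume that $b=b(N)$ is finite, and let $Z\in\D^c(B)$ with $\inf Z\ge0$. Since $Z$ is perfect,
\[
H^{-i}(N\oL_BZ)\cong\Hom_\ZZ(\Hom_{\D(B)}(Z,B[i]),\QQ/\ZZ).
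\]
These groups vanish for $i\gg0$, and hence for $i>b$. As $Z$ is compact, it follows that $\Hom(Z,\D(B)^{\le-b-1})=0$. By Lemma \ref{known}(2), the identity of $Z$ factors through an object of $\Gen B^{[-b-a(B),\,q]}$ for some $q$. Lemma \ref{known}(1) now gives $Z\in\cP_{b+a(B)}(B)$.
\end{proof}

\begin{cor}\label{sufficient}
Let $B$ be as in Theorem \ref{main-dg}, and suppose that $B$ satisfies Auslander's condition. If there is a standard recollement of $\D(S)$ by $\D(R)$ and $\D(B)$ with $R,S$ bounded and $\fd(R)<\infty$, then $\fd(S)<\infty$.
\end{cor}

\begin{proof}
In Theorem \ref{bound}, take $G=S$ and take for $H$ a shift of $B$. We have $F=H^0(N\oL_B-)$ for a right dg $B$-module $N$. This module is bounded, because its cohomology is that of the perfect $S$-module $j_!B$. So \eqref{ACF} holds for some $b$. Since $i^*S$ and $R$ both generate $\D^c(R)$, the numbers $o^-(i^*S)$ and $\fd(\D^c(R),i^*S)$ are finite. Finally, $\fd(\D^c(B),H)$ is finite by Lemma \ref{ACfd}.
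\end{proof}

\section{Recollements with a prescribed right-hand term}\label{nec}

Throughout this section, $B$ is a bounded dg ring with $\D(B)$ weakly approximable. From a failure of Auslander's condition we build a triangular dg ring that has $B$ as its middle diagonal entry.

\subsection{Syzygies}

\begin{lem}\label{tower}
Let $N$ be a bounded right dg $B$-module with $b(N)=\infty$. Then there are $c\in\NN$ and an infinite set $I$ of integers $n>c$ with the following property. For each $n\in I$ there are a non-zero abelian group $\Theta_n$ and exact sequences of dg $B$-modules
\[
0\to Z_{n,j+1}\to C_{n,j}\to Z_{n,j}\to0\qquad(0\le j<n)
\]
such that, with $C_{n,n}:=Z_{n,n}$, the following hold.

{\rm (1)} For $0\le j\le n$, the cohomology of $Z_{n,j}$, $C_{n,j}$ and $N\oL_BC_{n,j}$ lies in degrees $[-c,c]$.

{\rm (2)} If $n-j>c$, then $\Theta_n$ embeds in $H^{j-n}(N\oL_BZ_{n,j})$.

If $B$ is a ring and $N$ is a module, we can take $c=0$ and take all $Z_{n,j}$, $C_{n,j}$ to be modules.
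\end{lem}

\begin{proof}
Suppose first that $B$ is a ring and $N$ is a module. For infinitely many $n\ge1$ there is a module $Z$ with $\Theta_n:=\Tor_n^B(N,Z)\ne0$ and $\Tor_i^B(N,Z)=0$ for $i>n$. Take the terms and the syzygies of a free resolution of $Z$, and use dimension shifting.

In general, let the cohomology of $B$ and of $N$ lie in degrees $[-\nu,\nu]$. Put $a=a(B)$ and $c=a+\nu$. If $W\in\Gen B^{[p,q]}$, where $p,q$ may be infinite, then $W$ and $N\oL_BW$ have cohomology in degrees $[p-\nu,q+\nu]$.

For infinitely many $n>c$ there is a bounded $Z$ with $\inf Z\ge0$ and $\inf(N\oL_BZ)=-n$. Fix such $n$ and $Z$, put $\Theta_n=H^{-n}(N\oL_BZ)$, and omit the index $n$. Lemma \ref{known}(2),(3) gives a morphism $Z\to Z_0$ with $Z_0\in\D(B)^{\le0}$ and with fibre in $\Gen B^{[1-a,\infty)}$. Weak approximability then gives triangles
\[
Z_{j+1}\to C_j\to Z_j\to Z_{j+1}[1],\qquad C_j\in\Gen B^{[-a,a]},\quad Z_{j+1}\in\D(B)^{\le0}\qquad(0\le j<n).
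\]
We realize them as exact sequences by successively representing $C_j\to Z_j$ by a surjection of dg modules and taking its kernel.

The fibre $W_j$ of the composite $Z\to Z_0\to Z_1[1]\to\dots\to Z_j[j]$ lies in $\Gen B^{[1-j-a,\infty)}$. Hence $W_j$ and $N\oL_BW_j$ have no cohomology below degree $1-j-c$. The triangle $W_j\to Z\to Z_j[j]\to W_j[1]$ now gives
\[
\inf Z_j\ge-c\qquad\text{and}\qquad\inf(N\oL_BZ_n)\ge-c.
\]
The remaining bounds in (1) follow from $Z_j\in\D(B)^{\le0}$ and from $C_j\in\Gen B^{[-a,a]}$ for $j<n$. If $n-j>c$, then $H^{-n}(N\oL_BW_j)=0$, and the same triangle gives (2).
\end{proof}

\subsection{A triangular dg ring}\label{triangular}
Fix an infinite set $I$ of positive integers. For $n\in I$, let $k_n$ be either $\QQ$ or a localization $\ZZ_{(p)}$, and let $\kappa_n$ be its residue field. Let $E_n$ be the $k_n$-algebra with basis $f_0,\dots,f_n,\alpha_1,\dots,\alpha_n$, where the $f_j$ are orthogonal idempotents with sum $1_n$ and
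\[
\alpha_j=f_j\alpha_jf_{j-1},\qquad\alpha_i\alpha_j=0.
\]
This algebra is semiperfect. Put $\alpha_{n+1}=0$ and $V_{n,j}=E_nf_j/k_n\alpha_{j+1}$. Right multiplication by the $\alpha_i$ gives a minimal projective resolution
\begin{equation}\label{res}
0\to E_nf_n\to\dots\to E_nf_{j+1}\to E_nf_j\to V_{n,j}\to0.
\end{equation}
Let $E=\ZZ\cdot1\oplus\bigoplus_{n\in I}E_n$ be the ring obtained by adjoining an identity to $\bigoplus_{n\in I}E_n$. Each $E_n$ is a direct factor of $E$. So $V_{n,0}$ is a perfect $E$-module of projective dimension $n$.

In the next proof, the dual numbers serve to force a finitistic dimension to be finite. This device was used by Cummings \cite{Cu} and Krause \cite{Kr}.

\begin{prop}\label{construction}
Let $N$ be a bounded right dg $B$-module, let $M$ be a bounded dg $B$-$E$-bimodule, and put $L=N\oL_BM$. Suppose that there is an integer $\gamma\ge2$ such that, for all $n\in I$:

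{\rm (a)} $\inf(M\oL_EV_{n,0})\ge-\gamma$;

{\rm (b)} every $X\in\D^c(E_n)$ with $\inf X\ge0$ and $\inf(L\oL_EX)\ge0$ lies in $\cP_\gamma(E_n)$.

Then there is a standard recollement of $\D(S)$ by $\D(R)$ and $\D(B)$ such that $S$ is bounded, $\D(R)$ and $\D(S)$ are weakly approximable, and
\[
\fd(R)<\infty=\fd(S).
\]
If $L$ is bounded, then so is $R$. If $B$ is a ring and $N,M$ are modules with $\Tor_i^B(N,M)=0$ for $i>0$, then $R$ and $S$ can be taken to be rings.
\end{prop}

\begin{proof}
We may assume that the ordinary tensor product $N\otimes_BM$ computes $L$, and we write $L$ for it. In the last case of the statement this is already so. Otherwise we replace $N$ by a semi-free resolution.

\textbf{Step 1: The recollement.}
Let $\Lambda=\ZZ[\varepsilon]/(\varepsilon^2)$ act on the left of $N$ and $L$, with $\varepsilon$ acting as zero. Let $\widetilde L$ be the cone of the identity of $L$. It is a contractible dg $\Lambda$-$E$-bimodule that contains $L$, and $\widetilde L/L=L[1]$. Define
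\[
S=\begin{pmatrix}\Lambda&N&\widetilde L\\0&B&M\\0&0&E\end{pmatrix},
\]
where the product of $N$ and $M$ is the inclusion $N\otimes_BM=L\subseteq\widetilde L$. This is a bounded dg ring. Let $e_1,e_2,e_3$ be its diagonal idempotents. Then $e_2Se_2=B$ and
\[
Se_2\oL_Be_2S\simeq N\oplus L\oplus B\oplus M=Se_2S,\qquad
R:=S/Se_2S=\begin{pmatrix}\Lambda&L[1]\\0&E\end{pmatrix}.
\]
Thus every $Y\in\D(S)$ lies in a triangle with terms $Se_2\oL_Be_2Y\to Y\to R\oL_SY$. It follows that $R\oL_SR\simeq R$, and that restriction identifies $\D(R)$ with the kernel of the functor $Y\mapsto e_2Y$. We obtain a standard recollement of $\D(S)$ by $\D(R)$ and $\D(B)$, with $j_!=Se_2\oL_B-$ and $j^*=e_2(-)$.

By Lemma \ref{known}(3), $M$ lies in some $\D(B)^{\le q}$. So the cohomology of $L$, and hence that of $R$, is bounded above. Since $R$ is triangular, $\D(R)$ is a recollement of $\D(\Lambda)$ and $\D(E)$. Two applications of Lemma \ref{known-rec}(2) show that $\D(R)$ and $\D(S)$ are weakly approximable.

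\textbf{Step 2: $\fd(S)=\infty$.}
The dg $S$-module $Y_n=Se_3\oL_EV_{n,0}$ is perfect. As $\widetilde L$ is contractible,
\[
H^*(Y_n)\cong H^*(M\oL_EV_{n,0})\oplus V_{n,0}.
\]
So $\inf Y_n\ge-\gamma$ by (a). If $s=\fd(S)$ were finite, then $Y_n\in\cP_{s+\gamma}(S)$. The functor $e_3(-)\colon\D(S)\to\D(E)$ sends $S$ to $E$ and $Y_n$ to $V_{n,0}$. Hence $V_{n,0}\in\cP_{s+\gamma}(E)$, which means $n\le s+\gamma$. This cannot hold for all $n\in I$.

\textbf{Step 3: Condition {\rm (b)} holds with $E$ in place of $E_n$.}
For a finite subset $J\subseteq I$, put $1_J=\sum_{n\in J}1_n$. The ring $E$ is the directed union of the subrings $\ZZ(1-1_J)\times\prod_{n\in J}E_n$. A bounded complex $X$ of finitely generated projective $E$-modules is described by finitely many matrices, so it is induced from one of these subrings. That is,
\[
X\cong\big(E(1-1_J)\otimes_\ZZ W\big)\oplus\bigoplus_{n\in J}X_n,\qquad W\in\D^c(\ZZ),\quad X_n\in\D^c(E_n).
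\]
Suppose that $\inf X\ge0$ and $\inf(L\oL_EX)\ge0$. Then $X_n\in\cP_\gamma(E)$ by (b). The abelian group $E(1-1_J)$ has $\ZZ$ as a summand, so $\inf W\ge0$ and hence $W\in\cP_1(\ZZ)$. Therefore $X\in\cP_\gamma(E)$.

\textbf{Step 4: $\fd(R)\le\gamma$.}
Let $Y\in\D^c(R)$ with $\inf Y\ge0$. Put $X=e_3Y$ and $U=e_1Y$. Then $\inf X\ge0$ and $\inf U\ge0$, and $X$ is perfect over $E$ because $e_3R=E$. The cone $Y'$ of $Re_3\oL_EX\to Y$ is perfect, and $e_3Y'$ is acyclic. So $Y'\simeq Re_1\oL_\Lambda U'$ with $U'=e_1Y'$. Moreover, $U'\simeq\Lambda\oL_RY'$ is perfect over $\Lambda=R/Re_3R$. Applying $e_1$ gives a triangle
\[
K\to U\to U'\to K[1]\quad\text{in }\D(\Lambda),\qquad\text{where }K=L[1]\oL_EX.
\]

The complex $K$ is obtained from $\D(\ZZ)$ by restriction along $\Lambda\to\ZZ$. Hence $K\cong\bigoplus_iH^i(K)[-i]$ in $\D(\Lambda)$, and $\varepsilon$ annihilates each $H^i(K)$. For $i<0$ there is no non-zero morphism $H^i(K)[-i]\to U$. So $H^i(K)[1-i]$ is a summand of $U'$, and thus $H^i(K)$ is perfect over $\Lambda$. But a $\Lambda$-module $V$ with $\varepsilon V=0$ satisfies $\Tor_r^\Lambda(\ZZ,V)\cong V$ for all $r\ge0$. We conclude that $H^i(K)=0$ for $i<0$.

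In particular $\inf(L\oL_EX)\ge0$, and Step 3 gives $X\in\cP_\gamma(E)$. The triangle also gives $\inf U'\ge-1$. The ring $\Lambda$ is commutative noetherian of Krull dimension one, so $\fd(\Lambda)\le1$ by the Auslander--Buchsbaum formula. Hence $U'\in\cP_2(\Lambda)$. Altogether,
\[
Y\in(Re_3\oL_EX)*(Re_1\oL_\Lambda U')\subseteq\cP_\gamma(R).
\]

\textbf{Step 5: Rings.}
Suppose that $B$ is a ring and that $N,M,L$ are modules. The acyclic corner $\widetilde L$ is a dg ideal of $S$, so $S$ is quasi-isomorphic to the ring $S_0=S/\widetilde L$. The compact generator $Re_1\oplus Re_3[-1]$ of $\D(R)$ has no self-extensions of non-zero degree. By \cite{Ke}, $\D(R)\simeq\D(R_0)$ for the ring $R_0=\left(\begin{smallmatrix}\Lambda&L\\0&E\end{smallmatrix}\right)$. Finiteness of the finitistic dimension does not depend on the generator, so we may replace $R,S$ by $R_0,S_0$.
\end{proof}

\subsection{Proofs of the classification theorems}

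For a prime field $\kappa$, the functor $-\oL_\ZZ\kappa$ is either $-\otimes_\ZZ\QQ$ or the cone of multiplication by a prime. In particular, it lowers $\inf$ by at most one. If $K$ is a complex of abelian groups, then $H^i(K\otimes\QQ)=H^i(K)\otimes\QQ$, and $H^{i-1}(K\oL_\ZZ\mathbb F_p)$ maps onto the subgroup of $H^i(K)$ annihilated by $p$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main-dg}(1).}
One direction is Corollary \ref{sufficient}. For the other, suppose that $b(N)=\infty$ for a bounded $N$, and take the data of Lemma \ref{tower}. If $\Theta_n$ has torsion, choose a prime $p$ that is the order of one of its elements, and put $k_n=\ZZ_{(p)}$. Otherwise put $k_n=\QQ$. By Lemma \ref{tower}(2),
\begin{equation}\label{detect}
\inf\big((N\oL_BZ_{n,j})\oL_\ZZ\kappa_n\big)\le j-n\qquad\text{whenever }n-j>c.
\end{equation}

Form the ring $E$ of Section \ref{triangular}, and put
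\[
M=\bigoplus_{n\in I}M_n,\qquad M_n=\bigoplus_{j=0}^nC_{n,j}\otimes_\ZZ k_n.
\]
Let $E_n$ act on the right of $M_n$ as follows: $f_j$ is the projection onto the $j$-th summand, and $\alpha_j$ acts by the composite $C_{n,j}\to Z_{n,j}\to C_{n,j-1}$. Then $M$ is a dg $B$-$E$-bimodule. By Lemma \ref{tower}(1), the cohomology of $M$ and of $L=N\oL_BM$ lies in degrees $[-c,c]$.

By \eqref{res}, $M\oL_EV_{n,j}$ is the total complex of $(C_{n,n}\to\dots\to C_{n,j})\otimes_\ZZ k_n$. Hence
\begin{equation}\label{MV}
M\oL_EV_{n,j}\simeq Z_{n,j}\otimes_\ZZ k_n.
\end{equation}
So condition (a) of Proposition \ref{construction} holds with $\gamma=c+3$.

To verify (b), let $X\in\D^c(E_n)$ with $\inf X\ge0$ and $\inf(L\oL_EX)\ge0$. Since $E_n$ is semiperfect, we may take $X$ to be a bounded complex of finitely generated projective modules whose differentials have image in the radical. Then $\overline X=X\otimes_{k_n}\kappa_n\simeq X\oL_\ZZ\kappa_n$ is a complex of the same kind over $\overline E_n=E_n\otimes_{k_n}\kappa_n$. Moreover,
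\[
\inf\overline X\ge-1\qquad\text{and}\qquad\inf(L\oL_E\overline X)\ge-1.
\]

Let $V$ be the image of $\overline X^{-2}\to\overline X^{-1}$. The radical of $\overline E_n$ has square zero, so $V$ is a direct sum of simple modules $\overline V_{n,j}=V_{n,j}\otimes_{k_n}\kappa_n$. The terms of $\overline X$ in degrees $\le-2$ form a minimal projective resolution of $V$ over $\overline E_n$. Brutal truncation therefore gives a triangle with terms
\[
\sigma^{\ge-1}\overline X\to\overline X\to V[2].
\]
Since $\inf(L\oL_E\sigma^{\ge-1}X)\ge-c-1$, we have $\inf(L\oL_E\sigma^{\ge-1}\overline X)\ge-c-2$. The triangle now yields
\[
\inf(L\oL_EV)\ge-c-1.
\]
By \eqref{MV}, $L\oL_E\overline V_{n,j}\simeq(N\oL_BZ_{n,j})\oL_\ZZ\kappa_n$. So \eqref{detect} shows that $\overline V_{n,j}$ can be a summand of $V$ only if $n-j\le c+1$. As $\overline V_{n,j}$ has projective dimension $n-j$ over $\overline E_n$, we get $\overline X^i=0$ for $i<-c-3$. By Nakayama's lemma, $X^i=0$ for these $i$. Thus $X\in\cP_{c+3}(E_n)$, which proves (b).

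Proposition \ref{construction} now gives a standard recollement of weakly approximable categories with $R,S$ bounded and $\fd(R)<\infty=\fd(S)$.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main-ring}.}
The implication (a)$\Rightarrow$(b) follows from Lemma \ref{rings} and Corollary \ref{sufficient}. Suppose that (a) fails, so that $b(N)=\infty$ for a module $N$. In the preceding proof, with $B=T$, we may then take $c=0$ and take $M$ to be a module. Lemma \ref{tower}(1) gives $\Tor_i^T(N,M)=0$ for $i>0$. By the last statement of Proposition \ref{construction}, (b) fails.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main-dg}(2).}
Suppose that derived tensor products of bounded dg $B$-modules are bounded. Then $B$ satisfies Auslander's condition. Otherwise Lemma \ref{tower} would give a bounded dg module $\bigoplus_{n\in I}Z_{n,0}$ whose derived tensor product with $N$ has non-zero cohomology in degree $-n$ for all $n\in I$.

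Consider a standard recollement with $S$ bounded. The dg module $j^*S$ is bounded, since $H^i(j^*S)\cong\Hom(j_!B,S[i])$. As $j_!$ is the derived tensor product with a bounded dg module, $j_!j^*S$ is bounded. Therefore so is $i_*i^*S$. We have $H^i(i_*i^*S)\cong\Hom(i^*S,i^*S[i])$, and $i^*S$ generates $\D^c(R)$. So $R$ is bounded, and Corollary \ref{sufficient} applies.

Conversely, let $N$ and $Z$ be bounded, with $K=N\oL_BZ$ unbounded. We may assume that $\inf Z\ge0$. By part (1), we may also assume that $b=b(N)$ is finite. The cohomology of $K$ is bounded above by Lemma \ref{known}(3), so $\inf K=-\infty$.

We claim that $\inf(K\oL_\ZZ\kappa)=-\infty$ for some prime field $\kappa$. If not, apply the definition of $b(N)$ to the dg modules $(Z\oL_\ZZ\kappa)[-1]$. This gives $\inf(K\oL_\ZZ\kappa)\ge-b-1$ for all $\kappa$. Then for $i<-b-1$ the group $H^i(K)$ is both torsion and torsion-free, hence zero. This contradiction proves the claim.

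Let $k$ be the ring $\QQ$ or $\ZZ_{(p)}$ with residue field $\kappa$. Let $I$ be the set of all positive integers, put $k_n=k$ for all $n$, and put $M=Z\otimes_\ZZ\bigoplus_nE_n$. This bimodule is bounded, and $M\oL_EV_{n,0}\simeq Z\otimes_\ZZ k$. So condition (a) of Proposition \ref{construction} holds with $\gamma=2$. For a bounded complex $X$ of finitely generated projective $E_n$-modules, we have
\[
(L\oL_EX)\oL_\ZZ\kappa\simeq(K\oL_\ZZ\kappa)\otimes_\kappa(X\otimes_k\kappa).
\]
If $\inf(L\oL_EX)\ge0$, then $X\otimes_k\kappa$ must be acyclic, and so $X$ is acyclic by Nakayama's lemma. Thus (b) holds as well, and Proposition \ref{construction} provides the required recollement of weakly approximable categories.
\hfill$\square$

\section{Examples and an application to idempotents}\label{appl}

The following examples are familiar for finitely generated modules (see \cite{CH}). We include the arguments because arbitrary modules are needed.

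\begin{prop}\label{examples}
The following rings satisfy Auslander's condition:

{\rm (1)} rings of finite weak global dimension;

{\rm (2)} $T/(x)$, where $T$ satisfies Auslander's condition and $x$ is a central non-zero-divisor; in particular, quotients of regular local rings by regular sequences;

{\rm (3)} representation-finite Artin algebras and finite-dimensional monomial algebras;

{\rm (4)} group algebras $k\Gamma$ of finite groups $\Gamma$ over a field $k$.
\end{prop}

\begin{proof}
(1) is clear.

(2) For modules $N,Z$ over $T'=T/(x)$, change of rings gives a long exact sequence
\[
\cdots\to\Tor^T_{i+1}(N,Z)\to\Tor^{T'}_{i+1}(N,Z)\to\Tor^{T'}_{i-1}(N,Z)\to\Tor^T_i(N,Z)\to\cdots.
\]
If $\Tor_i^{T'}(N,Z)=0$ for $i\gg0$, then the same holds over $T$. So $\Tor_i^T(N,Z)=0$ for $i>b$, where $b=b(N_T)$. Then $\Tor^{T'}_{i+1}(N,Z)\cong\Tor^{T'}_{i-1}(N,Z)$ for $i>b$, and all these groups vanish.

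(3) There are right modules $W_1,\dots,W_r$ such that a first syzygy of each $W_i$, and a second syzygy of each right module, is a direct sum of copies of them. In the first case take the indecomposable modules \cite{RT}. In the second case take the right ideals generated by paths \cite{ZH}. Fix such a first syzygy for each $W_i$, and use these to resolve a second syzygy of $N$. For $n\ge2$, let $\Sigma_n$ be the set of those $i$ for which $W_i$ occurs in the resulting $n$-th syzygy of $N$. Then $\Sigma_n$ determines $\Sigma_{n+1}$. So the sequence $(\Sigma_n)$ is periodic from some $n_0$ on, where $n_0$ depends only on $N$. Now $\Tor_{n+1}(N,Z)=0$ if and only if $\Tor_1(W_i,Z)=0$ for all $i\in\Sigma_n$. Hence $b(N)\le n_0$.

(4) For $i\ge1$ we have $\Tor_i^{k\Gamma}(N,Z)\cong\widehat H^{-i-1}(\Gamma,N\otimes_kZ)$. By \cite[Theorem 1.1]{BCR}, there is an integer $r$ such that, if the Tate cohomology of any $k\Gamma$-module vanishes in $r+1$ consecutive degrees, then it vanishes in all degrees. Hence $b(N)=0$.
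\end{proof}

\begin{exam}\label{quantum}
The following failure of Auslander's condition is due to Smal\o{} \cite{Sm}. Let $k$ be a field, let $q\in k^\times$ have infinite order, and let $T=k\langle x,y\rangle/(x^2,y^2,xy+qyx)$. Put $u_j=x+q^jy$. The left annihilator of $u_j$ is $Tu_{j+1}$. So $Z_n=T/Tu_{-n}$ has a resolution by free modules of rank one, whose $i$-th differential is right multiplication by $u_{i-1-n}$. On the two-dimensional right module $N=T/u_0T$, the element $u_j$ acts with rank one if $j\neq0$, and as zero if $j=0$. Thus, for $n\ge1$, we have $\Tor_{n+1}^T(N,Z_n)\ne0$ and $\Tor_i^T(N,Z_n)=0$ for $i>n+1$.

Consequently statement (b) of Theorem \ref{main-ring} fails for $T$, although $T$ is a four-dimensional local self-injective algebra. It also fails for the commutative Gorenstein algebras of Jorgensen and \c{S}ega \cite{JS}.
\end{exam}

Finally, let $A$ be a flat algebra over a commutative ring and let $e\in A$ be an idempotent. By \cite[Proposition 2.10]{KY}, there are a non-positive dg algebra $\tilde A$ and a recollement of $\D(A)$ by $\D(\tilde A)$ and $\D(eAe)$ with $j_!=Ae\oL_{eAe}-$ and $i^*A\simeq\tilde A$. Moreover, $H^0(\tilde A)\cong A/AeA$ and $H^{-n}(\tilde A)\cong\Tor_{n-1}^{eAe}(Ae,eA)$ for $n\ge2$.

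\begin{cor}\label{idempotent}
Suppose that $\Tor_n^{eAe}(Ae,eA)=0$ for $n\gg0$. Then
\[
\fd(A)\le\fd(\tilde A)+\fd(eAe)+b(Ae)+2,
\]
where $b(Ae)$ is the Auslander bound of the right $eAe$-module $Ae$. In particular, if $eAe$ satisfies Auslander's condition and $\fd(\tilde A)<\infty$, then $\fd(A)<\infty$. If $A$ is any ring and $AeA$ is a stratifying ideal, the same statements hold with $A/AeA$ in place of $\tilde A$.
\end{cor}

\begin{proof}
Apply Theorem \ref{bound} with $G=A$ and $H=eAe$. The hypothesis on Tor says that $o^-(i^*A)<\infty$. We have $w=a(H)=o^\pm(G)=0$, and \eqref{ACF} holds with $b=b(Ae)$ if this bound is finite. The second statement follows from Lemma \ref{ACfd}. For a stratifying ideal, use the recollement of $\D(A)$ by $\D(A/AeA)$ and $\D(eAe)$.
\end{proof}

For comparison, \cite[Corollary 6.2(1)]{CCZ} requires $eA$ to have a finite resolution by finitely generated projective $eAe$-modules. Corollary \ref{idempotent} imposes no condition on the projective dimension of $eA$ or $Ae$. For instance, if $AeA$ is stratifying and $eAe$ is the group algebra of a finite group over a field, then $\fd(A)\le\fd(A/AeA)+2$.

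\end{document}
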